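\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\chap}[2]{\bigskip\begin{center}{\Large\bf Chapter #1\\[1ex] #2}\end{center}}

\title{\bf A short proof of the existence of\\ quasi-periodic lattice oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

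\begin{document}
\maketitle

\begin{abstract}
Kriecherbauer proved that an infinite nonlinear chain with nearest neighbor
interaction carries large families of small multi-phase travelling waves,
periodic in time and quasi-periodic in space. His proof rests on a
multi-scale analysis of Craig--Wayne--Bourgain type. We give a short,
self-contained proof. The wave equation is rewritten as a first order system
for the lattice shift $S$, and a single quadratic iteration solves this
system while reducing its linearization to $S-A$ with a constant matrix $A$.
The nonlocal terms are removed by division with remainder.

The result is somewhat stronger than the original one. The non-degeneracy
assumption is weakened to the presence of a quadratic or a cubic term in the
force law, the wave profiles are analytic, and the set of excluded amplitudes
is exponentially small.
\end{abstract}

\tableofcontents

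\chap{I}{Introduction}

\section{Travelling waves in nonlinear chains}

A chain of unit masses, joined by identical springs with force law $F$, moves
according to
\begin{equation}\label{chain}
\ddot x_n=F(x_{n-1}-x_n)-F(x_n-x_{n+1}),\qquad n\in\Z .
\end{equation}
Deift, Kriecherbauer and Venakides \cite{DKV} found numerically that a
semi-infinite chain, driven at its end with frequency $\gamma$, settles away
from the driver into a wave of the form
\begin{equation}\label{wave}
x_n(t)=nb+\chi(n\omega-\gamma t g),\qquad g=(1,2,\dots,\nu).
\end{equation}
Here $\omega\in\R^\nu$, and $\chi$ is a function on
$\T^\nu=(\R/2\pi\Z)^\nu$. The number $\nu$ of phases grows as $\gamma$
decreases.

Waves with one phase can be constructed by bifurcation theory \cite{DKV} or by
global methods \cite{FV}; see \cite{FW} for solitary waves. For the Toda
lattice there are explicit formulas for all $\nu$, see \cite{DKV}. For a
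general force law and $\nu\ge2$ one meets small divisors. This case was
settled by Kriecherbauer \cite{Kri}, who refined the method of Craig and Wayne
\cite{CW} and Bourgain \cite{B1,B2}. He bounds the inverse of the linearized
operator by a Fr\"ohlich--Spencer analysis \cite{FS}, and follows the
resonances from scale to scale with the Weierstrass preparation theorem and
with resultants. We know of no other proof of his theorem.

The proof below needs none of these tools. Nor does it quote a KAM,
Nash--Moser or center manifold theorem. The only existence theorems of
analysis that we use are the contraction principle and the ordinary implicit
function theorem.

\section{Statement of the main result}

\subsection{The linear lattice}

If $F$ is linear with slope $F'(-b)>0$, the $l$-th harmonic of $\gamma$
propagates as long as $l\gamma<2\sqrt{F'(-b)}$. If this holds for
$1\le l\le\nu$, then (\ref{wave}) is a solution with
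\begin{equation}\label{lin}
\omega^{(0)}_l=2\arcsin\frac{l\gamma}{2\sqrt{F'(-b)}},\qquad
\chi^{(lin)}_z(\xi)=\sum_{l=1}^\nu\bigl(z_le^{i\xi_l}+\bar z_le^{-i\xi_l}\bigr),
\qquad z\in\CC^\nu .
\end{equation}
We keep this notation for nonlinear $F$.

\subsection{Assumptions}

\begin{description}
\item[A1.] $F$ is real analytic near $-b$, and $F'(-b)>0$.
\item[A2.] $\nu\gamma<2\sqrt{F'(-b)}<(\nu+1)\gamma$ for an integer $\nu\ge2$.
\item[A3.] For some $s,\tau>0$ and all $m\in\Z^\nu\setminus\{0\}$ we have
$\operatorname{dist}(m\cdot\omega^{(0)},2\pi\Z)>s|m|^{-\tau}$.
\item[A4$'$.] $F''(-b)$ and $F'''(-b)$ are not both zero.
\end{description}

The first three assumptions are those of \cite{Kri}. Assumption A4 of
\cite{Kri} asks that a certain $\nu\times\nu$ matrix $\Omega$ be invertible
and have no zero entry. Each entry of $\Omega$ is a linear combination of
$F''(-b)^2$ and $F'''(-b)$, so A4 implies A4$'$.

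\subsection{The theorem}

Let $U_\rho=\{z\in\CC^\nu:|z_l|<\rho\text{ for all }l\}$, and put
$z'_l=i\sqrt{F'(-b)}\,z_l/(l\gamma)$.

\begin{Theorem}\label{main}
Assume A1--A3 and A4$'$. There are constants $\rho_0,C,\delta>0$, a measurable
set $\mathcal Z\subset U_{\rho_0}$ and functions
$\omega:U_{\rho_0}\to\R^\nu$, $\chi:\T^\nu\times U_{\rho_0}\to\R$, with $\chi$
real analytic in its first argument, such that
\[
x_n(t)=nb+\chi(n\omega(z)-\gamma tg,\,z)
\]
solves (\ref{chain}) for every $z\in\mathcal Z$. Moreover,
\begin{gather}
\vol(U_\rho\setminus\mathcal Z)\le C\exp(-\rho^{-\delta})
\quad\text{for }0<\rho\le\rho_0,\label{m1}\\
z\mapsto\chi(\cdot,z)\text{ is one to one},\label{m2}\\
|\omega(z)-\omega^{(0)}|\le C|z|^2,\qquad
\sup_{\xi}|\chi(\xi,z)-\chi^{(lin)}_{z'}(\xi)|\le C|z|^2 .\label{m3}
\end{gather}
\end{Theorem}

\begin{Remark}
Given $\kappa<1$, (\ref{m1}) yields
$\vol(\mathcal Z\cap U_\rho)\ge\kappa\vol(U_\rho)$ for all small $\rho$. So
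theorem \ref{main} contains the main theorem of \cite{Kri}.
\end{Remark}

\begin{Remark}\label{three}
In \cite{Kri} the entry $\Omega_{j,l}$ stands for the second derivative of
$\omega_l$ with respect to the amplitude $|z_j|$ at $0$. Our formula
(\ref{twist}) agrees with it for $j\neq l$, but gives one third of the value
printed there for $j=l$. Both versions of A4 imply A4$'$, so theorem
\ref{main} covers both.
\end{Remark}

\section{Overview of the analysis}

We keep the outer frame of \cite{Kri}. The equations for the Fourier modes
$\pm e_1,\dots,\pm e_\nu$ and for the mean form the $Q$-equation, and the
others form the $P$-equation. We solve the $P$-equation for non-resonant
parameters, divide the $Q$-equation by the amplitudes to find $\omega$, and
then measure the set of resonant amplitudes. What changes is the treatment of
the $P$-equation.

Like James \cite{Jam}, we use the force as the unknown and think of $n$ as the
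evolution variable. Time harmonics of order greater than $\nu$ carry no small
divisors, and a contraction eliminates them. What remains is a system
\[
(S-A_0)w+N(w)=\text{const},\qquad Sw=w(\cdot+\omega),
\]
for a function $w$ with values in $\R^{4\nu}$. The map $N$ is nonlocal, but
its derivative is a Laurent series in $S$. Such a series can be divided by
$S-A$, and the remainder is a multiplication operator. Hence, by multiplying
the linearized operator on both sides, we can remove a small nonlocal error at
the price of solving one equation
\[
Y(\xi+\omega)A-AY(\xi)=\av M-M(\xi)
\]
for matrices of fixed size. We alternate this step with a Newton step for $w$.

Several ingredients are familiar from finite dimensional KAM theory.
Correcting a torus and the reduction of its linearization together goes back
to Moser \cite{Mos}; see also \cite{JS,LV,CFH}. We never diagonalize $A$, and
we state the non-resonance conditions by determinants, as You \cite{You} does
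for multiple normal frequencies. We cut off small divisors smoothly and compute
modulo flat functions, as in \cite{EFK}, so that the iteration converges for
all parameters. The measure estimate uses non-degeneracy in the sense of
R\"ussmann \cite{Rus}.

Chapter II solves the $P$-equation. Chapter III solves the $Q$-equation and
proves the theorem. The appendix checks non-degeneracy in one exceptional case
with $\nu=2$.

\chap{II}{The Small Divisor Problem}

\section{Notation and definitions}

{\bf A) Scaling.} Rescaling time, we assume $F'(-b)=1$. Write
\[
f(u)=F(-b+u)-F(-b)=u+W(u),\qquad W(u)=\sum_{j\ge2}\alpha_ju^j,\qquad
f^{-1}(y)=y+G(y).
\]
We may replace $f(u)$ by $\epsilon^{-1}f(\epsilon u)$, because a family
$\chi(\xi,z)$ for the new force gives the family
$\epsilon\chi(\xi,z/\epsilon)$ for the old one. We do so with a small
$\epsilon>0$. Then $G$, $G'$ and $G''$ are $O(\epsilon)$ on any fixed ball of a
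Banach algebra. In this chapter the constants $C$ do not depend on $\epsilon$,
on the width $\sigma$ introduced below, or on the step of the iteration.

\smallskip\noindent
{\bf B) Fourier modes.} We use the $\ell_1$ norm for integer vectors and the
maximum norm for amplitudes. The mean of a function $v$ on $\T^\nu$ is
$\av v$, and its Fourier coefficients are $\hat v(m)$. Set
\[
\cS=\{\pm e_1,\dots,\pm e_\nu\},\qquad
\Gamma=\{k\in\Z^\nu:k\cdot g=0\},
\]
\[
\theta_l=\tfrac12\omega_l^{(0)},\qquad s_l=\sin\theta_l=\tfrac12l\gamma,\qquad
c_l=\cos\theta_l>0 .
\]
By A2 we can fix $0<\sigma_0\le1$ with
$2+2\cosh2\sigma_0<\gamma^2(\nu+1)^2$. All widths $\sigma$ lie in
$[\sigma_0/2,\sigma_0]$. The Banach algebra of functions with
$\sum e^{\sigma_0|m|/2}|\hat v(m)|<\infty$ is called $\mathcal W$.

\smallskip\noindent
{\bf C) Parameters.} The parameter is
$\lambda=(a,p,\varpi)\in(-1,1)^{\nu+1+\nu}$. It determines
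\[
\omega=\omega^{(0)}+\epsilon\varpi,\qquad \zeta_m=e^{im\cdot\omega},\qquad
\varphi(\xi)=p+2\sum_l a_l\cos\xi_l .
\]
We put $d=4\nu$ and $D=1+d+d^2$, and we fix an integer $r\ge4D+2$.

\section{Fourier analysis}

\subsection{Series in the shift}

A \emph{series} is an expression
\[
R=\sum_{j\in\Z}R^{(j)}(\xi)S^j
=\sum_{m\in\Z^\nu,\ j\in\Z}R_{m,j}(\lambda)\,e^{im\cdot\xi}S^j
\]
whose coefficients are scalar, vector or matrix valued $C^r$ functions of
$\lambda$. Series are multiplied by the rule
$Se^{im\cdot\xi}=\zeta_me^{im\cdot\xi}S$. With the Euclidean operator norm on
the coefficients, let
\[
\|R\|_\sigma=\sum_{m,j}e^{\sigma(|m|+|j|)}\sum_{|\beta|\le r}
\frac{(1+|m|+|j|)^{r-|\beta|}}{\beta!}\,
\sup_\lambda|\partial_\lambda^\beta R_{m,j}| .
\]
A series is a \emph{function} if only $j=0$ occurs, and a \emph{constant} if
only $m=0$, $j=0$ occurs. It is \emph{real} if all $R^{(j)}$ are real valued.
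We speak of $\Gamma$-series and $\Gamma$-functions if only modes $m\in\Gamma$
occur, and $\Pi$ is the projection onto these modes. Series act on functions by
\[
R[v](\xi)=\sum_jR^{(j)}(\xi)\,v(\xi+j\omega).
\]
Thus $(RR')[v]=R[R'[v]]$ and $Sv=S[v]\,S$.

\begin{Lemma}\label{alg}
$\|RR'\|_\sigma\le\|R\|_\sigma\|R'\|_\sigma$ and
$\|R[v]\|_\sigma\le\|R\|_\sigma\|v\|_\sigma$.
\end{Lemma}

\begin{proof}
It suffices to multiply two monomials. Let $x=|m|+|j|$ and $x'=|m'|+|j'|$. The
coefficient of the product is $R_{m,j}R'_{m',j'}\zeta_{m'}^j$, and
$\sum_{|\beta|=i}|\partial^\beta\zeta_{m'}^j|/\beta!\le(xx')^i$. In the Leibniz
rule, fix the derivatives $\beta,\beta'$ falling on the first two factors, and
let $q=r-|\beta|-|\beta'|$. These terms carry a total polynomial weight of at
most
\[
\sum_{i=0}^{q}(1+x+x')^{q-i}(xx')^i\le(1+x+x'+xx')^q
\le(1+x)^{r-|\beta|}(1+x')^{r-|\beta'|}.
\]
This proves the first inequality. The second follows, since $R[v]$ is obtained
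from the product $Rv$ by setting $S=1$.
\end{proof}

\subsection{The equation for the Fourier coefficients}

We look for the strain $u(\xi)=\chi(\xi-\omega/2)-\chi(\xi+\omega/2)$ and the
force $y=f(u)$. Define
\begin{equation}\label{E}
\cE(m)=4\sin^2\!\Bigl(\frac{m\cdot\omega}2\Bigr)\,\hat y(m)
-\gamma^2(m\cdot g)^2\,\hat u(m).
\end{equation}

\begin{Proposition}\label{profile}
Let $u$ and $y=f(u)$ be real elements of $\mathcal W$ with $\av u=0$ and
$\cE(m)=0$ for all $m$. Suppose that $|\zeta_k-1|\ge C^{-1}e^{-\sqrt{|k|}}$ for
$k\in\Gamma\setminus\{0\}$. Then $\hat\chi(0)=0$ and
\begin{equation}\label{chi}
\hat\chi(m)=\frac{2i\sin(m\cdot\omega/2)}{\gamma^2(m\cdot g)^2}\,\hat y(m)
\quad(m\notin\Gamma),\qquad
\hat\chi(k)=\frac{i\,\hat u(k)}{2\sin(k\cdot\omega/2)}
\quad(k\in\Gamma\setminus\{0\})
\end{equation}
define a real analytic function $\chi$ for which (\ref{wave}) solves
(\ref{chain}).
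\end{Proposition}

\begin{proof}
The coefficients decay exponentially, and
$\hat\chi(-m)=\overline{\hat\chi(m)}$. Comparing coefficients and using
$\cE=0$, we find
\[
\chi(\xi-\tfrac\omega2)-\chi(\xi+\tfrac\omega2)=u(\xi),\qquad
\gamma^2(g\cdot\nabla)^2\chi(\xi)=y(\xi-\tfrac\omega2)-y(\xi+\tfrac\omega2).
\]
At $\xi=n\omega-\gamma tg$ the first identity gives
$x_{n-1}-x_n=-b+u(\xi-\omega/2)$, and the second is then (\ref{chain}).
\end{proof}

\subsection{Reduction to a first order system}

Substitute $u=y+G(y)$. For $m\cdot g=l$ we get
\begin{equation}\label{Ey}
-\cE(m)=(\zeta_m+\zeta_m^{-1}-2+\gamma^2l^2)\,\hat y(m)
+\gamma^2l^2\,\widehat{G(y)}(m).
\end{equation}

Consider first the high harmonics. Put
$K_l(\zeta)=\gamma^2l^2/(\zeta+\zeta^{-1}-2+\gamma^2l^2)$ for $|l|>\nu$, and
$K_l=0$ for $|l|\le\nu$. By the choice of $\sigma_0$ these functions are
holomorphic and uniformly bounded for
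$e^{-2\sigma_0}\le|\zeta|\le e^{2\sigma_0}$. Their Laurent coefficients
$K_{l,j}$ are therefore $O(e^{-2\sigma_0|j|})$. They are also real and even in
$l$. Let $H_j$ multiply the terms of a series that contain $e^{im\cdot\xi}$ by
$K_{m\cdot g,j}$. For a series $R$ and a function $v$ set
\[
\cH R=\sum_jS^jH_jR,\qquad \cH[v]=\sum_jS^j[H_jv].
\]
Both operators preserve reality and have norm at most $C$, since
$\|S^j\|_\sigma=(1+|j|)^re^{\sigma|j|}$. The second one multiplies $\hat v(m)$
by $K_{m\cdot g}(\zeta_m)$. Multiplication by a $\Gamma$-function $h$ does not
change $m\cdot g$, so
\begin{equation}\label{mod}
(\cH R)[h]=\cH[R[h]],\qquad(\Pi R)[h]=\Pi(R[h]).
\end{equation}

For $1\le l\le\nu$ we split the second order equation (\ref{Ey}) into two of
first order. The new unknown is a $\Gamma$-function $w=(w_{l,\pm})$ with values
in $\CC^{2\nu}$. Let $\mu_{l,\pm}=e^{i(\pm\omega_l^{(0)}-\omega_l)}$ and
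\[
(A(\omega)w)_{l,\pm}=\mu_{l,\pm}w_{l,\pm},\qquad
\mathbf b_{l,\pm}=\mp i\mu_{l,\pm}\tan\theta_l\;e^{-i\xi_l},\qquad
\mathbf cw=2\re\sum_l(w_{l,+}+w_{l,-})e^{i\xi_l}.
\]
We identify $\CC^{2\nu}$ with $\R^d$. Then $w$ is real, $A(\omega)$ is an
orthogonal matrix, and $\mathbf b$ and $\mathbf c$ are a column and a row of
real trigonometric polynomials. With $A_0=A(\omega^{(0)})$, define $y=y(w)$,
$N$ and $\mathcal P$ by
\begin{gather}
y=\varphi+\mathbf cw-\cH[G(y)],\label{y}\\
N(w)=(A_0-A(\omega))w+\Pi(\mathbf b\,G(y)),\qquad
\mathcal P(w)=(S-A_0)[w]+N(w).\label{N}
\end{gather}
We shall see in section \ref{secP} that the $P$-equation holds once
$\mathcal P(w)$ is a constant.

\begin{Lemma}\label{LN}
Let $\epsilon$ be small. For every real $\Gamma$-function $w$ with
$\|w\|_\sigma\le1$, iteration of (\ref{y}) from $y=0$ converges to a solution,
and $\|y-\varphi-\mathbf cw\|_\sigma\le C\epsilon$. There is a real
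$\Gamma$-series $N'(w)$ such that, for $w$ and $w+h$ in this ball,
\begin{gather*}
\|N(w)\|_\sigma+\|N'(w)\|_\sigma\le C\epsilon,\qquad
\|N'(w+h)-N'(w)\|_\sigma\le C\|h\|_\sigma,\\
\|N(w+h)-N(w)-N'(w)[h]\|_\sigma\le C\|h\|_\sigma^2 .
\end{gather*}
\end{Lemma}

\begin{proof}
The right side of (\ref{y}) is a contraction on a large fixed ball, with
Lipschitz constant $C\epsilon$. So $y(w)$ exists and is Lipschitz and $C^1$ in
$w$. The linear equation
\[
Z=\mathbf c-\cH(G'(y)Z)
\]
for a row of series $Z$ is solved by a Neumann series, and $Z$ is bounded and
Lipschitz in $w$. By (\ref{mod}), $Z[h]$ satisfies the equation obtained by
differentiating (\ref{y}) in the direction $h$. Hence $Z[h]$ is the derivative
of $y$ in this direction, and that of $N$ is $N'(w)[h]$ with
\[
N'(w)=A_0-A(\omega)+\Pi(\mathbf b\,G'(y)Z).
\]
This formula and (\ref{N}) give the first two estimates. The third follows by
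integration.
\end{proof}

The linearization of $\mathcal P$ is thus the series $T(w)=S-A_0+N'(w)$.

\section{The induction step}

In this section all series are real $\Gamma$-series, and $A$ is a constant
$d\times d$ matrix with $\|A-A_0\|_\sigma\le\sigma_0/8$. As $A_0$ is
orthogonal, $\|A^{\pm1}\|_\sigma\le e^{\sigma/2}$.

\subsection{Division by $S-A$}

\begin{Lemma}\label{div}
Every matrix valued series can be written as $R=Q(S-A)+M$, where $M$ is a
function and $\|Q\|_\sigma+\|M\|_\sigma\le C\|R\|_\sigma$.
\end{Lemma}

\begin{proof}
Since $A$ commutes with $S$, the identity holds with
\[
M=\sum_jR^{(j)}A^j,\qquad
Q=\sum_{0\le i<j}R^{(j)}S^iA^{j-1-i}-\sum_{j\le i<0}R^{(j)}S^iA^{j-1-i}.
\]
For $q=|j|-|i|\ge0$ we have
$\|R^{(j)}S^i\|_\sigma\le e^{-\sigma q}\|R^{(j)}S^j\|_\sigma$. The accompanying
power of $A$ has norm at most $e^{\sigma(q+1)/2}$. Now sum over $q$ and $j$.
\end{proof}

\subsection{The small divisors}

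Let $\Ad_AY=AYA^{-1}$. All divisors are collected in the polynomial
\[
\Delta(\zeta,A)=(\zeta-1)\det(\zeta-A)\det(\zeta-\Ad_A),
\]
which is monic of degree $D$ in $\zeta$. The eigenvalues of $A_0$ are
$e^{2im\cdot\omega^{(0)}}$ with $m\in\cS\cup\{0\}$. Hence the roots of
$\Delta(\cdot,A_0)$ are $e^{2i(m-m')\cdot\omega^{(0)}}$ with
$m,m'\in\cS\cup\{0\}$. No $k\in\Gamma\setminus\{0\}$ equals $2(m-m')$, because
$m\mapsto m\cdot g$ is one to one on $\cS\cup\{0\}$. So A3 gives constants
$C_0$ and $0<\eta\le1$ such that
\begin{equation}\label{dio}
|\Delta(e^{ik\cdot\omega^{(0)}},A_0)|\ge C_0^{-1}|k|^{-D\tau}\ge2\eta_{k,n},
\qquad\text{where }\ \eta_{k,n}=\eta\,e^{-n-\sqrt{|k|}},
\end{equation}
for all $k\in\Gamma\setminus\{0\}$ and $n\ge0$.

Fix a smooth real function $\psi$ that vanishes on $[0,\frac12]$ and equals $1$
on $[1,\infty)$. Given $A$ and $n$, put
$\psi_k=\psi(|\Delta(\zeta_k,A)|/\eta_{k,n})=\psi_{-k}$. For vector valued and
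matrix valued functions, respectively, define
\begin{align*}
\cG_1v&=\sum_{k\in\Gamma\setminus\{0\}}
\psi_k\,(\zeta_k-A)^{-1}\hat v(k)\,e^{ik\cdot\xi},\\
\cG_2M&=\sum_{k\in\Gamma\setminus\{0\}}
\psi_k\,(\zeta_k-\Ad_A)^{-1}\bigl(\hat M(k)A^{-1}\bigr)\,e^{ik\cdot\xi}.
\end{align*}

\begin{Lemma}\label{LG}
As operators from $\|\cdot\|_\sigma$ to $\|\cdot\|_{\sigma-\delta}$, $\cG_1$ and
$\cG_2$ have norm at most $e^{C(n+1/\delta)}$.
\end{Lemma}

\begin{proof}
By Cramer's rule each multiplier is $\psi_k/\Delta$ times a polynomial in
$\zeta_k$ and the entries of $A^{\pm1}$. On the support of $\psi_k$ we have
$|\Delta|\ge\eta_{k,n}/2$. So the $\lambda$-derivatives of the multiplier up to
order $r$ are bounded by
$C|k|^r\eta_{k,n}^{-r-1}\le Ce^{C(n+\sqrt{|k|})}$. Finally,
$C\sqrt{|k|}-\delta|k|\le C^2/\delta$.
\end{proof}

\subsection{The recursion}

We construct a sequence of tuples $(w,A,U,\tilde U,E,R)$, where $U,R$ are
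series and $w,\tilde U,E$ are functions. It starts from
\[
(0,\ A_0,\ I,\ I,\ N(0),\ N'(0)).
\]
For non-resonant parameters it will turn out that
$\mathcal P(w)=E+\text{const}$ and $UT(w)\tilde U=S-A+R$. However, the errors
$E$ and $R$ are \emph{defined} by the recursion, for all parameters.

Step $n$ uses the operators $\cG_1,\cG_2$ belonging to $n$ and the current $A$.
We drop the index $n$ and write $+$ for $n+1$. First we correct $w$:
\begin{equation}\label{s1}
\begin{gathered}
E^*=\av{U[I]}^{-1}\av{U[E]},\qquad v=\cG_1\bigl(U[E^*-E]\bigr),\qquad
w_+=w+\tilde Uv,\\
E_+=(U^{-1}R)[v]+N(w_+)-N(w)-N'(w)[\tilde Uv].
\end{gathered}
\end{equation}
The constant $E^*$ is chosen so that $U[E^*-E]$ has mean zero. Then we divide
by lemma \ref{div} and correct the reduction:
\begin{equation}\label{s2}
\begin{gathered}
R'=R+U\bigl(N'(w_+)-N'(w)\bigr)\tilde U=Q(S-A)+M,\\
Y=-\cG_2M,\qquad X=-Q-S[Y],\\
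A_+=A-\av M,\qquad U_+=(I+X)U,\qquad\tilde U_+=\tilde U(I+Y),\\
R_+=XR'+R'Y+X(S-A+R')Y .
\end{gathered}
\end{equation}

\begin{Lemma}\label{conv}
For small $\epsilon$ the recursion is defined for all $n$. In the norm
$\|\cdot\|_{\sigma_0/2}$ the sequence $w_n$ converges, $E_n\to0$, and $w_n$ and
$A_n-A_0$ are bounded by $C\epsilon$.
\end{Lemma}

\begin{proof}
Let $\delta_n=\sigma_0/(8(n+1)^2)$ and $\sigma_{n+1}=\sigma_n-2\delta_n$, so that
$\sigma_n>\sigma_0/2$. Put $t_n=\|E_n\|_{\sigma_n}+\|R_n\|_{\sigma_n}$ and
$B_n=e^{C_1(n+1)^2}$, with $C_1$ large. Suppose that at step $n$
\begin{equation}\label{hyp}
w,\ A-A_0,\ U-I,\ \tilde U-I\ \text{ have $\sigma_n$-norm at most }\sigma_0/8,
\qquad B_nt_n\le\tfrac12 .
\end{equation}
Then $U$ and $\av{U[I]}$ have inverses of norm at most $2$. Let
$L=e^{C(n+1)^2}$ be the bound of lemma \ref{LG} for $\delta=\delta_n$. At width
$\sigma_n-\delta_n$ the norm of $v$ is at most $CLt_n$, so $w_+$ lies in the
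unit ball. By lemmas \ref{LN} and \ref{div} the bound $CLt_n$ also holds for
$R'$, $Q$ and $M$. At width $\sigma_{n+1}$ the norms of $X$ and $Y$ are at most
$CL^2t_n$. Consequently $w,A,U,\tilde U$ change by at most $B_nt_n$. Every term
of $E_+$ and $R_+$ is at least quadratic, so
\[
t_{n+1}\le B_nt_n^2 .
\]
Since $t_0\le C\epsilon$ and $\prod_nB_n^{2^{-n-1}}<\infty$, it follows that
$t_n\le(C_2\epsilon)^{2^n}$. For small $\epsilon$ we have
$\sum_nB_n(C_2\epsilon)^{2^n}\le C\epsilon$. This gives (\ref{hyp}) for all $n$
by induction, and the lemma follows.
\end{proof}

\section{Solution of the $P$-equation}\label{secP}

The set of non-resonant parameters is
\[
\mathcal N=\bigl\{\lambda:\ |\Delta(\zeta_k,A_n(\lambda))|\ge\eta_{k,n}
\ \text{ for all }k\in\Gamma\setminus\{0\},\ n\ge0\bigr\}.
\]
Write $R\equiv R'$ if every coefficient of $R-R'$ vanishes on $\mathcal N$
together with its derivatives up to order $r$. This relation is compatible with
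sums, products, the action $R[v]$ and limits in norm. At each step we have
$\psi_k\equiv1$, because $1-\psi$ vanishes to infinite order on $[1,\infty)$.

\begin{Theorem}\label{TP}
Let $w=\lim w_n$, $y=y(w)$ and $u=y+G(y)$.
\begin{itemize}
\item[(a)] $y-\varphi$ and $u-\varphi$ have $\sigma_0/2$-norm at most
$C\epsilon$.
\item[(b)] $\hat y(k)=0$ for $k\in\Gamma\setminus\{0\}$, and $\cE(m)\equiv0$ for
all $m\notin\cS$.
\item[(c)] If $a=0$, then $y=p$. Moreover $A_n(0)=A_0$ for all $n$, and
$0\in\mathcal N$.
\item[(d)] If $a_l=0$, then $\hat y(e_l)=\hat u(e_l)=0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Part (a) follows from lemmas \ref{LN} and \ref{conv}.

(b) We claim that at every step
\begin{equation}\label{ids}
\mathcal P(w)\equiv E+\text{const},\qquad UT(w)\tilde U\equiv S-A+R .
\end{equation}
This is clear for $n=0$. Assume it at step $n$. Since
$(S-A)[v]\equiv U[E^*-E]$, we have
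\[
T(w)[\tilde Uv]\equiv E^*-E+(U^{-1}R)[v].
\]
Hence $\mathcal P(w_+)\equiv\mathcal P(w)+E^*-E+E_+$, which is the first
relation at step $n+1$. Next, $UT(w_+)\tilde U\equiv S-A+R'$. From $SY=S[Y]\,S$
and the definition of $\cG_2$ we get
\[
R'+X(S-A)+(S-A)Y=M+S[Y]A-AY\equiv\av M .
\]
Therefore $(I+X)(S-A+R')(I+Y)\equiv S-A_++R_+$, and (\ref{ids}) is proved.

In the limit all nonzero modes of $\mathcal P(w)$ are $\equiv0$. For
$m=e_l+k$ with $k\in\Gamma\setminus\{0\}$ this says
\[
(\zeta_k-\mu_{l,\pm})\,\hat w_{l,\pm}(k)
\mp i\mu_{l,\pm}\tan\theta_l\;\widehat{G(y)}(m)\equiv0 .
\]
Multiply by $\zeta_k-\mu_{l,\mp}$ and add the two relations. As
$\hat y(m)=\hat w_{l,+}(k)+\hat w_{l,-}(k)$, the result is
\[
\zeta_ke^{-i\omega_l}\Bigl[\bigl(\zeta_m+\zeta_m^{-1}-2\cos\omega_l^{(0)}\bigr)
\hat y(m)+4s_l^2\,\widehat{G(y)}(m)\Bigr]\equiv0 .
\]
By (\ref{Ey}) the bracket is $-\cE(m)$. Together with complex conjugation this
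settles $1\le|m\cdot g|\le\nu$. For $|m\cdot g|>\nu$ and for $m\in\Gamma$ the
assertions are read off from (\ref{y}).

(c) All our constructions are carried out for each $\lambda$ separately. If
$a=0$, then $y(0)=p$ and $E_0=\Pi(\mathbf b\,G(p))=0$. By (\ref{s1}) all $E_n$
and $w_n$ vanish, so $y=p$. If $\lambda=0$, then also $R_0=0$, and (\ref{s2})
gives $R_n=0$ and $A_n=A_0$. Now (\ref{dio}) shows that $0\in\mathcal N$.

(d) Fix $\lambda$ with $a_l=0$. Let $\mathcal T$ be the translation
$\xi\mapsto\xi+\pi e_l$, and let $J$ be the matrix that changes the sign of the
components $w_{l,\pm}$. Then $\mathcal T\varphi=\varphi$,
$\mathcal T\mathbf b=J\mathbf b$, $\mathcal T\mathbf c=\mathbf cJ$, and $J$
commutes with $A(\omega)$. Call a vector valued function symmetric if
$\mathcal Tw=Jw$, and a matrix valued series symmetric if $\mathcal TR=JRJ$. For
symmetric $w$ the iterations in lemma \ref{LN} give $\mathcal Ty=y$ and
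$\mathcal TZ=ZJ$, so $N(w)$ and $N'(w)$ are symmetric. Products, inverses and
means preserve symmetry. So do $\cG_1$, $\cG_2$ and the division of lemma
\ref{div}, if $A$ is symmetric. By induction all terms of the recursion are
symmetric. Hence $y$ and $u$ have period $\pi$ in $\xi_l$.
\end{proof}

\chap{III}{The Bifurcation Equation}

\section{Solution of the $Q$-equation}

By theorem \ref{TP} (a) and (d), the quotients $\hat y(e_l)/a_l$ and
$\hat u(e_l)/a_l$ extend to $C^{r-1}$ functions of $\lambda$ that differ from
$1$ by $O(\epsilon)$. We fix $\epsilon$ so small that the difference is at most
$\frac12$. From now on constants may depend on $\epsilon$.

\begin{Theorem}\label{TQ}
On a neighborhood of $a=0$ in $\R^\nu$ there are real $C^{r-1}$ maps
$\omega(a)$, $u(\cdot,a)\in\mathcal W$ and $A_n(a)$ with the following
properties.
\begin{itemize}
\item[(a)] $\omega(0)=\omega^{(0)}$, $u(\cdot,0)=0$ and $A_n(0)=A_0$. The maps
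$A_n^{\pm1}$ are bounded in $C^{r-1}$, uniformly in $n$.
\item[(b)] $\av u=0$ and $\hat u(\pm e_l)=a_l$.
\item[(c)] With $y=f(u)$, every $\cE(m)$ is $O(|a|^6)$ and vanishes on the set
\[
\mathcal M=\bigl\{a:\ |\Delta_{k,n}(a)|\ge\eta_{k,n}\text{ for all }
k\in\Gamma\setminus\{0\},\ n\ge0\bigr\},\qquad
\Delta_{k,n}(a)=\Delta\bigl(e^{ik\cdot\omega(a)},A_n(a)\bigr).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
The ratio $q_l=\hat u(e_l)/\hat y(e_l)$ extends to a $C^{r-1}$ function of
$\lambda$. At $a=0$ it equals $1+G'(p)$, because there
$\partial_{a_l}u=(1+G'(p))\partial_{a_l}y$. Consider the $\nu+1$ real equations
\begin{equation}\label{Q}
\av u=0,\qquad4\sin^2(\omega_l/2)=\gamma^2l^2\re q_l .
\end{equation}
At $a=0$ they read $p+G(p)=0$ and $4\sin^2(\omega_l/2)=\gamma^2l^2(1+G'(p))$.
They hold at $\lambda=0$. The Jacobian in $(p,\varpi)$ at this point is
triangular, with diagonal entries $1$ and $2\epsilon\sin\omega_l^{(0)}\neq0$.
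The implicit function theorem gives a $C^{r-1}$ solution $\lambda(a)$.

It remains to treat $\im q_l$. Since $u$ is a function of $y$, we have
$\av{u\,\partial_{\xi_l}y}=0$, that is,
\[
\sum_mm_l\im\bigl(\hat u(m)\overline{\hat y(m)}\bigr)=0 .
\]
This sum converges in $C^r$. By theorem \ref{TP} (b), the terms with
$m\in\Gamma$ vanish, and for $m\notin\Gamma\cup\cS$ the coefficient
$\hat u(m)$ is congruent to a real multiple of $\hat y(m)$. Only $m=\pm e_l$
is left, so $|\hat y(e_l)|^2\im q_l\equiv0$. Along $\lambda(a)$ equation
(\ref{Q}) gives
\[
|\cE(\pm e_l)|^2=\gamma^4l^4|\hat y(e_l)|^2(\im q_l)^2
\le C|\hat y(e_l)|^2|\im q_l| .
\]
A function that is $\equiv0$ vanishes on $\mathcal N$ and is $O(|\lambda|^r)$,
because $0\in\mathcal N$. As $r\ge12$, we have (a) and (c).

Finally write $\hat u(e_l)=a_l\varrho_l(a)e^{i\phi_l(a)}$ with real $C^{r-1}$
functions $\varrho_l>0$ and $\phi_l$. Replace $\xi$ by $\xi-\phi(a)$, and take
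$a_l\varrho_l(a)$ as new coordinates. This gives (b) and preserves (a) and (c).
\end{proof}

\section{The measure of the resonant amplitudes}

\subsection{Taylor expansion of $\omega$}

For $m\ne0$ let
\[
V(\omega,m)=1-\frac{\gamma^2(m\cdot g)^2}{4\sin^2(m\cdot\omega/2)},\qquad
V(m)=V(\omega^{(0)},m).
\]
By A3, $V(m)$ is finite. If $V(m)=0$, then $l=|m\cdot g|$ lies in
$\{1,\dots,\nu\}$ and $m\cdot\omega^{(0)}=\pm\omega^{(0)}_l$ modulo $2\pi$, so
$m\in\cS$ by A3. Theorem \ref{TQ} (c) says that
\begin{equation}\label{formal}
V(\omega(a),m)\,\hat u(m)+\widehat{W(u)}(m)=O(|a|^6)\qquad(m\ne0).
\end{equation}
Denote the Taylor terms of degree $j$ in $a$ of $u$, $W(u)$ and $\omega$ by
$u_j$, $W_j$ and $\omega^{[j]}$. Let $\mathcal D$ be the Fourier multiplier
equal to $0$ on $\cS\cup\{0\}$ and to $1/V(m)$ elsewhere. Then
\[
u_1=2\sum_la_l\cos\xi_l,\qquad u_2=-\alpha_2\mathcal D(u_1^2),\qquad
W_3=2\alpha_2u_1u_2+\alpha_3u_1^3 .
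\]
The derivative of $V(\omega,e_l)$ with respect to $\omega_l$ at $\omega^{(0)}$
is $\Lambda_l=c_l/s_l$. Since $u_1^2$ has no mode $e_l$, equation
(\ref{formal}) for $m=e_l$ gives $\omega^{[1]}=0$ and
$\Lambda_l\omega_l^{[2]}a_l=-\hat W_3(e_l)$. The addition theorems yield
\[
\frac1{V(e_j\pm e_l)}=\mp\frac{1+\cos(\theta_j\pm\theta_l)}{2s_js_l}
\qquad(e_j\pm e_l\ne0).
\]
Hence $\hat u_2(2e_l)=\alpha_2\Lambda_l^2a_l^2$, and
$\hat u_2(e_l+e_j)+\hat u_2(e_l-e_j)=-2\alpha_2a_ja_l$ for $j\ne l$. With
$I_l=a_l^2$ and $B=2\alpha_2^2-3\alpha_3$ we obtain
\begin{equation}\label{twist}
\omega^{[1]}=0,\qquad
\Lambda_l\,\omega_l^{[2]}=2B\sum_{j=1}^\nu I_j
-\Bigl(B+\frac{2\alpha_2^2}{s_l^2}\Bigr)I_l .
\end{equation}

\subsection{Non-degeneracy}

Our divisors involve only modes in $\Gamma$, so $\omega$ has to vary only in
the directions orthogonal to $g$.

\begin{Proposition}\label{nondeg}
If $k\in\R^\nu\setminus\{0\}$ and $k\cdot g=0$, then the polynomials
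$k\cdot\omega^{[2]}$ and $k\cdot\omega^{[4]}$ are not both zero.
\end{Proposition}

This is trivial if the linear map $I\mapsto\omega^{[2]}$ is invertible, which
is the intended content of A4 (see remark \ref{three}). The following proof and
the appendix serve only to dispense with that hypothesis.

\begin{proof}
Suppose that $k\cdot\omega^{[2]}=0$, and let $v_l=k_l/\Lambda_l$. Then
\[
\Bigl(B+\frac{2\alpha_2^2}{s_l^2}\Bigr)v_l=2B\sum_jv_j\quad(1\le l\le\nu),
\qquad\sum_lc_lv_l=0 .
\]
If $B=0$, then $\alpha_2\ne0$ by A4$'$, and $v=0$. So $B\ne0$, and with
$t=-2\alpha_2^2/B$ we have $(1-t/s_l^2)v_l=2\sum_jv_j$. If this sum vanished,
at most one $v_l$ could be nonzero, and again $v=0$. We may therefore scale $k$
so that
\begin{equation}\label{v}
\sum_lv_l=\frac12,\qquad v_l=\frac{s_l^2}{s_l^2-t},\qquad\sum_lc_lv_l=0 .
\end{equation}
The $v_l$ take both signs, so $s_1^2<t<s_\nu^2$. With $c_*=\sqrt{1-t}\in(0,1)$
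we find
\[
\frac12>\frac{c_*}2=\sum_l(c_*-c_l)v_l=\sum_l\frac{s_l^2}{c_*+c_l}
>\sum_l(1-c_l).
\]
By A2, $s_l>l/(\nu+1)$. If $\nu\ge3$, the three largest $s_l$ exceed
$\frac34,\frac12,\frac14$. The last sum is then greater than
$3-\frac14(\sqrt7+\sqrt{12}+\sqrt{15})>\frac12$, a contradiction. Hence
$\nu=2$, and lemma \ref{exc} shows that $k\cdot\omega^{[4]}\ne0$.
\end{proof}

\begin{Lemma}\label{trans}
There are $0<\rho_1,\eta_1<1$ and $k_0$ such that
$\max_{|\beta|\le4D}|\partial^\beta\Delta_{k,n}(a)|\ge\eta_1$ for all
$|a|\le\rho_1$, all $n$, and all $k\in\Gamma$ with $|k|\ge k_0$.
\end{Lemma}

\begin{proof}
Otherwise the maximum tends to $0$ along a sequence of triples $(a,k,n)$ with
$a\to0$ and $|k|\to\infty$. We may assume that $k/|k|$ converges and that
$e^{ik\cdot\omega(a)}\to\zeta_*$. Define $h$ by
\[
h^{-1}=\max_{1\le|\beta|\le4}|k\cdot\partial^\beta\omega(a)|^{1/|\beta|}.
\]
Proposition \ref{nondeg}, applied to the limit of $k/|k|$, shows that
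eventually $h\le C|k|^{-1/4}$. Consider the functions
$x\mapsto k\cdot(\omega(a+hx)-\omega(a))$ on $|x|\le1$. They vanish at $0$, and
the largest of their derivatives of orders $1$ to $4$ at $0$ has modulus $1$.
Their derivatives of orders $5$ to $r-1$ are $O(|k|h^5)$ and tend to $0$. So a
subsequence converges in $C^{r-1}$ to a polynomial $\phi\ne0$ of degree at most
$4$ with $\phi(0)=0$. Also $A_n(a+hx)\to A_0$ in $C^{r-1}$, by theorem \ref{TQ}
(a). Thus
\[
\Delta_{k,n}(a+hx)\longrightarrow\Delta\bigl(\zeta_*e^{i\phi(x)},A_0\bigr)
\quad\text{in }C^{r-1}.
\]
The limit is a product of $D$ factors $\zeta_*e^{i\phi(x)}-\text{const}$, each
of which vanishes at $0$ to order at most $4$. So it has a nonzero derivative
of order at most $4D$ at $0$. Since $h\to0$, this contradicts the choice of the
sequence.
\end{proof}

\subsection{Excision}

\begin{Lemma}\label{meas}
There is $\delta>0$ such that
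$\vol\{a\notin\mathcal M:|a|\le\rho\}\le C\exp(-\rho^{-\delta})$ for all small
$\rho$.
\end{Lemma}

\begin{proof}
We have $|\Delta_{k,n}(a)-\Delta_{k,n}(0)|\le C|k||a|$. By (\ref{dio}), the
inequality $|\Delta_{k,n}(a)|<\eta_{k,n}$ with $|a|\le\rho$ is therefore
possible only if
\[
|k|\ge k_\rho:=C^{-1}\rho^{-1/(D\tau+1)} .
\]
For small $\rho$ lemma \ref{trans} applies to all these $k$. We claim that then
\begin{equation}\label{sub}
\vol\{|a|\le\rho_1:\ |\Delta_{k,n}(a)|<t\}\le C|k|^{4D+1}\,t^{3^{-4D}}
\qquad(t>0).
\end{equation}
The lemma follows by setting $t=\eta_{k,n}$ and summing over $n\ge0$ and
$|k|\ge k_\rho$, which gives the bound $C\exp(-\sqrt{k_\rho}/C)$.

To prove (\ref{sub}), let $t_j=t^{3^{-j}}$. We may assume $t_{4D}\le\eta_1$,
since otherwise the claim is trivial. At a point of the set in (\ref{sub}) take
the least $j$ for which some derivative of $\Delta_{k,n}$ of order $j$ has
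modulus at least $t_j$. Then $1\le j\le4D$. Hence, for some $l$ and for the real
or imaginary part $\phi$ of some derivative of order $j-1$,
\begin{equation}\label{pair}
|\phi|<t_j^3,\qquad|\partial_l\phi|\ge t_j/2 .
\end{equation}
The number of choices of $(j,l,\phi)$ is bounded, and
$|\partial_l^2\phi|\le L:=C|k|^{4D+1}$, where we take $L\ge1$. Cut a segment of
the cube parallel to $e_l$ into at most $9L/t_j$ pieces of length at most
$t_j/(4L)$. If a piece contains a point satisfying (\ref{pair}), then
$|\partial_l\phi|\ge t_j/4$ on the whole piece, so such points fill a length of
at most $8t_j^2$ in it. This gives a total length of at most $72Lt_j$, and
Fubini's theorem yields (\ref{sub}).
\end{proof}

\section{Proof of the main theorem}

Let $\rho_0$ be small. For $z\in U_{\rho_0}$ write $z_l=a_le^{i\phi_l}$ with
$a_l=|z_l|$, taking $\phi_l=0$ if $z_l=0$. Set $\omega(z)=\omega(a)$ and
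$\mathcal Z=\{z:a\in\mathcal M\}$. This set is closed in $U_{\rho_0}$. Lemma
\ref{meas} and integration in polar coordinates give (\ref{m1}).

Let $z\in\mathcal Z$. The determinants in $\Delta$ are bounded, so
$|\Delta_{k,0}(a)|\ge\eta_{k,0}$ implies
$|\zeta_k-1|\ge C^{-1}e^{-\sqrt{|k|}}$. By theorem \ref{TQ}, proposition
\ref{profile} applies to the translate $u(\cdot+\phi,a)$. It provides a profile
$\chi(\cdot,z)$ that solves (\ref{chain}), and
\begin{equation}\label{first}
\hat\chi(e_l,z)=\frac{iz_l}{2\sin(\omega_l(a)/2)},\qquad
\hat\chi(-e_l,z)=\overline{\hat\chi(e_l,z)} .
\end{equation}
For $z\notin\mathcal Z$ we define $\chi(\cdot,z)$ by (\ref{first}), with all
other coefficients zero.

By (\ref{twist}), $\omega(a)-\omega^{(0)}=O(|a|^2)$ and
$\nabla\omega(a)=O(|a|)$. Hence $\hat\chi(e_l,z)=z'_l+O(|z|^3)$, and the error
has Lipschitz constant $O(\rho_0^2)$ on $U_{\rho_0}$. As $z\mapsto z'$ is a
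linear isomorphism, (\ref{m2}) follows. Finally, $u-u_1$ and $y-u_1$ are
$O(|a|^2)$ in $\mathcal W$. By (\ref{chi}) the modes outside $\cS$ contribute
$O(|z|^2)$ to $\sup|\chi|$. This proves (\ref{m3}) and theorem \ref{main}.
\qed

\bigskip
\begin{center}{\Large\bf Appendix}\end{center}

\section{The exceptional case with two phases}

Let $\nu=2$, and put $\vartheta=t/s_1^2$ and $\varrho=c_2/c_1$. Conditions
(\ref{v}) imply
\begin{equation}\label{point}
v=\Bigl(\frac1{1-\vartheta},\frac4{4-\vartheta}\Bigr),\qquad
\vartheta^2+5\vartheta-12=0,\qquad\varrho=\frac2{1+\vartheta},\qquad
s_1^2=\frac{1-\varrho^2}{4-\varrho^2}.
\end{equation}
As $\vartheta>0$, this determines $\gamma\approx0.742$ and
$\alpha_3/\alpha_2^2$. The coefficients $\alpha_4$ and $\alpha_5$ remain
arbitrary. We avoid computing $\omega^{[4]}$ in full by following one
denominator modulo a prime.

\begin{Lemma}\label{exc}
If $\nu=2$, (\ref{v}) holds and $k_l=\Lambda_lv_l$, then
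$k\cdot\omega^{[4]}\ne0$.
\end{Lemma}

\begin{proof}
Since $t\ne0$ we have $\alpha_2\ne0$. Multiplying $u$ and $a$ by $\alpha_2$ in
(\ref{formal}), we may assume $\alpha_2=1$. Then $3\alpha_3=2+2/t$.

The quadratic in (\ref{point}) has the root $19=\frac12$ modulo $37$. Choose a
prime ideal of the number field $\mathbb Q(\vartheta,s_1,c_1)$ that contains
$37$ and $\vartheta-19$, and let $\mathfrak o\subset\R$ be its local ring. In
the residue field (\ref{point}) gives
\begin{gather*}
\varrho=\tfrac43,\qquad s_1^2=\tfrac32,\qquad c_1^2=-\tfrac12,\qquad
c_1c_2=-\tfrac23,\\
\Lambda_1^2=-\tfrac13,\qquad\Lambda_2^2=-\tfrac56,\qquad
v=(2,-\tfrac32),\qquad\alpha_3=\tfrac{14}9 .
\end{gather*}
In particular $s_l$ and $c_l$ are units of $\mathfrak o$. We have
$V(2e_1-e_2)=1$. For the other modes with $|m|=2,3$ write
$1/V(m)=\Sigma_m/(\Sigma_m-(m\cdot g)^2)$, where
$\Sigma_m=\sin^2(m\cdot\theta)/s_1^2$. Up to the sign of $m$, the addition
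theorems give the following residues.
\[
\begin{array}{c|ccccccccc}
m&(2,0)&(0,2)&(1,1)&(1,-1)&(0,3)&(2,1)&(1,2)&(-1,2)&(3,0)\\\hline
\Sigma_m&-2&-6&15&8&25&12&10&16&9\\
(m\cdot g)^2&4&16&9&1&36&16&25&9&9
\end{array}
\]
Thus $1/V(3e_1)\notin\mathfrak o$. For all the other modes, $1/V(\omega,m)$ and
its first derivatives at $\omega^{(0)}$ lie in $\mathfrak o$.

Write $\sim$ for equality up to polynomials in $a$ and $e^{\pm i\xi_l}$ with
coefficients in $\mathfrak o$. Then $u_2$, $W_3$ and $\omega^{[2]}$ are
$\sim0$. We have $\hat W_3(3e_1)=\varkappa a_1^3$, where
$\varkappa=\alpha_3+2\Lambda_1^2$ has residue $\frac89$ and is a unit. By
(\ref{formal}) all $u_j$ with $j\le4$ are even in $\xi$, and
\begin{gather*}
u_3=-\mathcal DW_3\sim-\frac{2\varkappa a_1^3}{V(3e_1)}\cos3\xi_1,\qquad
u_4\sim-\mathcal D(2u_1u_3+\alpha_4u_1^4)\ \text{ on the modes }|m|\le2,\\
W_5=2u_1u_4+2u_2u_3+3\alpha_3(u_1^2u_3+u_1u_2^2)+4\alpha_4u_1^3u_2
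+\alpha_5u_1^5 .
\end{gather*}
Let a prime denote $\partial/\partial a_l$. The operator $\mathcal D$ is
symmetric, and $u_2'=-\mathcal D(2u_1u_1')$. Therefore
\[
2\hat W_5(e_l)=\av{W_5u_1'}
\sim\av{u_3W_3'}+\alpha_4\av{u_1^4u_2}'+\tfrac16\alpha_5\av{u_1^6}'\sim L',
\]
where
\begin{align*}
L&=-\frac{\varkappa^2}{V(3e_1)}I_1^3+8\alpha_4P_4+\tfrac{10}3\alpha_5P_5,\\
P_4=\tfrac18\av{u_1^4u_2}&=\Lambda_1^2I_1^3+3(\Lambda_1^2-2)I_1^2I_2
+3(\Lambda_2^2-2)I_1I_2^2+\Lambda_2^2I_2^3,\\
P_5=\tfrac1{20}\av{u_1^6}&=I_1^3+9I_1^2I_2+9I_1I_2^2+I_2^3 .
\end{align*}
The second derivative of $V(\omega,e_l)$ at $\omega^{(0)}$ lies in
$\mathfrak o$. So the terms of degree $5$ in (\ref{formal}) for $m=e_l$ give
$\Lambda_l\omega_l^{[4]}\sim-\partial L/\partial I_l$. With
$\partial_v=v_1\partial_{I_1}+v_2\partial_{I_2}$ we conclude that
$k\cdot\omega^{[4]}\sim-\partial_vL$.

Suppose that $k\cdot\omega^{[4]}=0$, so that the coefficients of $\partial_vL$
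lie in $\mathfrak o$. The coefficients of $I_1I_2$ and $I_2^2$ have residues
$(-5,-8)$ in $2\partial_vP_4$, and $(18,27)$ in $2\partial_vP_5$. Their
determinant $9$ is nonzero modulo $37$, so $\alpha_4,\alpha_5\in\mathfrak o$.
The coefficient of $I_1^2$ now shows that
$3v_1\varkappa^2/V(3e_1)\in\mathfrak o$. This is false, because
$3v_1\varkappa^2$ is a unit.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{B1} J. Bourgain, Construction of quasi-periodic solutions for
Hamiltonian perturbations of linear equations and applications to nonlinear
PDE, \emph{Internat. Math. Res. Notices} (1994), no. 11, 475--497.

\bibitem{B2} J. Bourgain, Quasi-periodic solutions of Hamiltonian perturbations
of 2D linear Schr\"odinger equations, \emph{Ann. of Math.} 148 (1998),
363--439.

\bibitem{CFH} C. Caracciolo, J.-Ll. Figueras and A. Haro, A parametrization
algorithm to compute lower dimensional elliptic tori in Hamiltonian systems,
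arXiv:2405.06432.

\bibitem{CW} W. Craig and C. E. Wayne, Newton's method and periodic solutions
of nonlinear wave equations, \emph{Comm. Pure Appl. Math.} 46 (1993),
1409--1498.

\bibitem{DKV} P. Deift, T. Kriecherbauer and S. Venakides, Forced lattice
vibrations I, II, \emph{Comm. Pure Appl. Math.} 48 (1995), 1187--1298.

\bibitem{EFK} L. H. Eliasson, B. Fayad and R. Krikorian, KAM-tori near an
analytic elliptic fixed point, \emph{Regul. Chaotic Dyn.} 18 (2013), 801--831.

\bibitem{FV} A.-M. Filip and S. Venakides, Existence and modulation of
traveling waves in particle chains, \emph{Comm. Pure Appl. Math.} 52 (1999),
693--735.

\bibitem{FW} G. Friesecke and J. Wattis, Existence theorem for solitary waves
on lattices, \emph{Comm. Math. Phys.} 161 (1994), 391--418.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson
tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.}
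88 (1983), 151--184.

\bibitem{Jam} G. James, Centre manifold reduction for quasilinear discrete
systems, \emph{J. Nonlinear Sci.} 13 (2003), 27--63.

\bibitem{JS} \`A. Jorba and C. Sim\'o, On quasi-periodic perturbations of
elliptic equilibrium points, \emph{SIAM J. Math. Anal.} 27 (1996), 1704--1737.

\bibitem{Kri} T. Kriecherbauer, On the existence of quasi-periodic lattice
oscillations, Habilitationsschrift, LMU M\"unchen (1999), arXiv:math/0502077.

\bibitem{LV} A. Luque and J. Villanueva, A KAM theorem without action-angle
variables for elliptic lower dimensional tori, \emph{Nonlinearity} 24 (2011),
1033--1080.

\bibitem{Mos} J. Moser, Convergent series expansions for quasi-periodic
motions, \emph{Math. Ann.} 169 (1967), 136--176.

\bibitem{Rus} H. R\"ussmann, Invariant tori in non-degenerate nearly integrable
Hamiltonian systems, \emph{Regul. Chaotic Dyn.} 6 (2001), 119--204.

\bibitem{You} J. You, Perturbations of lower dimensional tori for Hamiltonian
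systems, \emph{J. Differential Equations} 152 (1999), 1--29.

\end{thebibliography}

\end{document}
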